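# A direct proof of Ringel duality for pseudocompact quasi-hereditary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marko and Zubkov proved that the Ringel dual of an ascending quasi-hereditary pseudocompact algebra with a Chevalley duality is descending quasi-hereditary. They also proved that the Ringel functor preserves all Ext groups between restricted costandardly filtered modules. We derive both statements from three short lemmas, without using finite-dimensional Ringel duality. The argument needs neither a duality nor standard modules of finite length. It also gives the equivalence of categories that Marko and Zubkov left open.

## 1. Introduction

### Known results

Ringel [R] constructed tilting modules and the dual algebra for finite-dimensional quasi-hereditary algebras; see also [D, Appendix]. Soergel [S] and Brundan [B] constructed tilting modules with infinite standard filtrations in Lie theory.

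Marko and Zubkov [MZ] extended Ringel duality to pseudocompact algebras. Their main results, in the numbering of the arXiv version, are Theorem 5.4 (the Ringel dual is descending quasi-hereditary) and Theorem 5.12 (the Ringel functor preserves Ext). Their proof uses:

- homological criteria for infinite filtrations;
- a lexicographic minimisation that constructs the tilting modules;
- a structure theorem for Chevalley dualities;
- truncation to finite-dimensional algebras $eAe$;
- two lemmas that commute Ext with inverse limits;
- the finite-dimensional theorem [D, A4.8].

The standard treatment today is that of Brundan and Stroppel [BS, Theorems 4.18 and 4.27]. It removes the duality and finite length assumptions, and works with the continuous dual of $\operatorname{Hom}(-,T)$. It also covers stratified categories and double centralisers, which we do not discuss. It too proves the finite theory first and then passes to the limit over finite Serre quotients. The recent papers [FG] and [Z] build on [BS].

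### What is new

We prove the infinite case directly, and the finite case is included in it. None of the six items above is used. In their place are two formulas.

1. The map $\bigoplus_\lambda T(\lambda)\otimes\operatorname{Hom}(\Delta(\lambda),M)\to M$ gives tilting resolutions (Lemma 3). The Ext groups on the two sides are then the cohomology of the same complex.
2. The module $\operatorname{Hom}(T,M)$ has layers $\hat\Delta(\lambda)\otimes\operatorname{Hom}(\Delta(\lambda),M)$ (formula (2)). This one filtration gives the topology, the standard filtrations and the heredity chain.

In particular, we never need to construct a costandard filtration of a tilting module. Its existence comes out at the end.

Part (d) of the theorem proves the equivalence expected in [MZ, §6.4]. I have not found it in the literature in this form, although [BS, §4] contains related equivalences.

The individual tools are classical. Universal extensions are used as in [R] and [S]. Lemma 1(ii) is Eklof's argument [E]; compare [S, Lemma 5.10]. Tilting resolutions occur in [R], [D, A4.4] and [MZ, Proposition 5.8]. Formula (2) is a basis-free form of the factorisation in [AST], and (4) has a general counterpart in [PS]. The contribution here is the short route that these tools allow. All of them are proved below.

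### Background

Besides elementary homological algebra, we use two general facts.

**Pseudocompact modules** ([G, IV.3–4], [Br]). The pseudocompact modules over a pseudocompact algebra, with continuous maps, form an abelian category with enough projectives. It is dual to the category of discrete modules on the other side. Exactness is that of the underlying vector spaces, so a continuous bijective homomorphism is an isomorphism. If closed submodules $V_0\supseteq V_1\supseteq\cdots$ of $V$ have zero intersection, then $V=\varprojlim V/V_k$ and every open submodule contains some $V_k$. Every projective is a product of indecomposable ones, and these are the projective covers of the simple modules.

**Morita theory** ([M, Theorem 3.1]). A Grothendieck category with a generating family of finitely generated projectives $P(\lambda)$ is equivalent, via $\bigoplus_\lambda\operatorname{Hom}(P(\lambda),-)$, to the category of modules over the locally unital algebra $\big(\bigoplus_{\lambda,\mu}\operatorname{Hom}(P(\lambda),P(\mu))\big)^{\rm op}$.

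## 2. The theorem

Filtrations are finite or indexed by the natural numbers. Increasing ones start at $0$ and are exhaustive. Decreasing ones start at the whole module and have zero intersection.

### Quasi-hereditary algebras

We recall [MZ, Definitions 2.11 and 2.19]. Let $H'\subsetneq H$ be closed ideals of a pseudocompact algebra $A$, and put $J=H/H'$. Call this pair a *heredity step* if $J$ is a projective right $A/H'$-module with finitely many isomorphism types of indecomposable factors, and
$$\operatorname{Hom}_A(J,A/H)=0=\operatorname{Hom}_A(J,\operatorname{rad}J).$$

- $A$ is *ascending quasi-hereditary* if its indecomposable projective right modules are finite-dimensional and it has a chain $0=H_0\subset H_1\subset\cdots$ of heredity steps contained in no proper open right ideal.
- $A$ is *descending quasi-hereditary* if it has a chain $A=G_0\supset G_1\supset\cdots$ of heredity steps whose terms form a basis of open neighbourhoods of $0$.

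### Setting

Let $K$ be a field. Let $\Gamma$ be a countable poset in which every element has only finitely many elements above it. Let $B=\bigoplus_{\lambda,\mu\in\Gamma}e_\lambda Be_\mu$ be a $K$-algebra with orthogonal idempotents $e_\lambda$.

Let $\mathcal C$ be the category of left $B$-modules $M=\bigoplus_\lambda M_\lambda$, where
$$M_\lambda=e_\lambda M=\operatorname{Hom}(P(\lambda),M),\qquad P(\lambda)=Be_\lambda.$$
Call $\lambda$ a *weight* of $M$ if $M_\lambda\ne0$. Call $M$ *restricted* if every $M_\lambda$ is finite-dimensional. We assume given restricted modules $\Delta(\lambda)$ with the following properties.

**(H1)** All weights of $\Delta(\lambda)$ are $\le\lambda$, and $\dim\Delta(\lambda)_\lambda=1$.

**(H2)** There is an exact sequence $0\to Q(\lambda)\to P(\lambda)\to\Delta(\lambda)\to0$ in which $Q(\lambda)$ has a finite filtration with factors $\Delta(\mu)$, $\mu>\lambda$.

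The restricted module $I(\lambda)=\bigoplus_\mu(e_\lambda Be_\mu)^*$ represents the functor $M\mapsto(M_\lambda)^*$. Let $\nabla(\lambda)$ be its largest submodule with all weights $\le\lambda$. Then
$$\operatorname{Hom}(M,\nabla(\lambda))=(M_\lambda)^*\quad\text{if all weights of }M\text{ are}\le\lambda.\tag{1}$$

Call $N$ *acyclic* if $\operatorname{Ext}^1(\Delta(\lambda),N)=0$ for all $\lambda$. As in [MZ], a *tilting module* is an acyclic module with an increasing $\Delta$-filtration, and $\mathcal C(\nabla)$ is the category of restricted modules with a decreasing $\nabla$-filtration. Write $\mathcal E$ for the category of restricted acyclic modules.

**Theorem.**

**(a)** *For each $\lambda$ there is a restricted tilting module $T(\lambda)$ whose $\Delta$-filtration begins with $\Delta(\lambda)$ and has all other factors of the form $\Delta(\mu)$, $\mu<\lambda$. Its endomorphism ring is local with residue field $K$. Every restricted tilting module is a direct sum of such modules.*

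*Put $T=\bigoplus_\lambda T(\lambda)$, $R=\operatorname{End}(T)^{\rm op}$, $F=\operatorname{Hom}(T,-)$ and $\hat\Delta(\lambda)=F\nabla(\lambda)$.*

**(b)** *$R$ is a descending quasi-hereditary pseudocompact algebra with respect to $(\Gamma,\le^{\rm op})$. The $FT(\lambda)$ are the projective covers of its simple modules $\hat M(\lambda)$. The modules $\hat\Delta(\lambda)$ are finite-dimensional, and*
$$[\hat\Delta(\lambda):\hat M(\mu)]=(T(\mu):\Delta(\lambda)).$$
*Each $FT(\lambda)$ has a decreasing filtration by open submodules with top factor $\hat\Delta(\lambda)$ and other factors $\hat\Delta(\mu)$, $\mu<\lambda$, each occurring finitely often.*

**(c)** *$F$ is an exact functor from $\mathcal C(\nabla)$ to the category $R\text{-PC}$ of pseudocompact left $R$-modules. For $M,N\in\mathcal C(\nabla)$ and all $i\ge0$,*
$$\operatorname{Ext}^i_{\mathcal C}(M,N)\cong\operatorname{Ext}^i_{R\text{-PC}}(FM,FN).$$

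**(d)** *$F$ is an equivalence from $\mathcal C(\nabla)$ to the category of pseudocompact modules that have a decreasing $\hat\Delta$-filtration by closed submodules in which each $\hat\Delta(\lambda)$ occurs finitely often. Moreover, $\mathcal C(\nabla)=\mathcal E$.*

The finiteness condition in (d) is how we read "restricted" for $R$-modules in [MZ]. It holds in particular for every $\hat\Delta$-filtered module with finite composition multiplicities.

### This contains the theorem of Marko and Zubkov

In [MZ, §5], $K$ is algebraically closed and $A$ is ascending quasi-hereditary. The category $A\text{-Dis}$ of discrete left modules is then a highest weight category with finite-dimensional costandard objects; the appendix proves this from the definition.

Its poset $\Gamma$ may be any for which this holds and which is interval-finite, finitely generated as an ideal, and *good*: every element has finitely many immediate predecessors. Thus only finitely many elements lie above any given one. Also $\Gamma$ is countable, since every element is reached from a generator by finitely many steps to a predecessor.

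Marko and Zubkov assume a Chevalley duality, that is, a duality $\tau$ on finite-dimensional modules fixing the simple modules $L(\lambda)$. The injective hull $I(\lambda)$ has a finite costandard filtration, so it is finite-dimensional. Put $P(\lambda)=\tau I(\lambda)$ and $\Delta(\lambda)=\tau\nabla(\lambda)$.

Every discrete module is the union of its finite-dimensional submodules. Hence the $P(\lambda)$ are projective in $A\text{-Dis}$ and generate it. Morita theory identifies $A\text{-Dis}$ with a category $\mathcal C$ as above, with $\dim M_\lambda=[M:L(\lambda)]$ and with the same $I(\lambda)$ and $\nabla(\lambda)$. Conditions (H1) and (H2) are the highest weight axioms with $\tau$ applied.

So (a), (b) and (c) give Theorems 3.14 and 3.19 of [MZ] for this category, and Theorems 5.4 and 5.12 in full.

## 3. Three lemmas

List $\Gamma$ as $\lambda_1,\lambda_2,\dots$ so that $\lambda_i>\lambda_j$ implies $i<j$. To do so, exhaust $\Gamma$ by finite upper sets and list the new elements of each from the top down. If $\Gamma$ is finite, the list and the constructions indexed by it stop.

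Write $\Delta_k=\Delta(\lambda_k)$. Let $M^k$ be the submodule of $M$ generated by $M_{\lambda_1},\dots,M_{\lambda_k}$, with $M^0=0$. Every homomorphism $M\to N$ maps $M^k$ into $N^k$.

**Lemma 1.**

(i) *$\operatorname{Hom}(\Delta(\lambda),M)$ embeds in $M_\lambda$; in particular $\operatorname{End}\Delta(\lambda)=K$. The space $\operatorname{Ext}^1(\Delta(\lambda),M)$ is finite-dimensional if $M$ is restricted, and zero if $M$ has no weight $>\lambda$.*

(ii) *If $X$ has an increasing $\Delta$-filtration and $N$ is acyclic, then $\operatorname{Ext}^i(X,N)=0$ for all $i\ge1$.*

(iii) *$\dim\operatorname{Hom}(\Delta(\mu),\nabla(\lambda))=\delta_{\lambda\mu}$, and $\mathcal C(\nabla)\subseteq\mathcal E$.*

*Proof.* (i) The embedding comes from the surjection $P(\lambda)\to\Delta(\lambda)$. The Ext group is a quotient of $\operatorname{Hom}(Q(\lambda),M)$. This space has dimension at most $\sum\dim M_\mu$, summed over the factors $\Delta(\mu)$ of $Q(\lambda)$.

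(ii) Take an extension $0\to N\to Y\to X\to0$. Let $Y_k$ be the preimage of the $k$-th term $X_k$ of the filtration. Suppose $C_k$ is a complement to $N$ in $Y_k$. The sequence
$$0\to N\to Y_{k+1}/C_k\to X_{k+1}/X_k\to0$$
splits, so $C_k$ lies in a complement $C_{k+1}$ to $N$ in $Y_{k+1}$. Starting from $C_0=0$, we get a complement $\bigcup C_k$ to $N$ in $Y$. This proves the case $i=1$.

Now embed $N$ in an injective module $I$. Then $I/N$ is acyclic, because
$$\operatorname{Ext}^1(\Delta(\lambda),I/N)=\operatorname{Ext}^2(\Delta(\lambda),N)=\operatorname{Ext}^1(Q(\lambda),N)=0.$$
Since $\operatorname{Ext}^{i+1}(X,N)=\operatorname{Ext}^i(X,I/N)$, induction on $i$ finishes the proof.

(iii) If $\mu\not\le\lambda$, then $\operatorname{Hom}$ and $\operatorname{Ext}^1$ from $\Delta(\mu)$ to $\nabla(\lambda)$ vanish by (i). If $\mu\le\lambda$, then (1) computes $\operatorname{Hom}$. It also shows that $\nabla(\lambda)$ is injective among modules with all weights $\le\lambda$, so $\operatorname{Ext}^1$ vanishes.

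Let $M\in\mathcal C(\nabla)$ and fix $\mu$. The space $\bigoplus_{\nu>\mu}M_\nu$ is finite-dimensional, so some term $M'$ of the filtration has no weight $>\mu$. Then $\operatorname{Ext}^1(\Delta(\mu),-)$ vanishes on $M'$ by (i). It also vanishes on $M/M'$, which has a finite $\nabla$-filtration. So it vanishes on $M$. ∎

**Lemma 2.** *Modules $T(\lambda)$ as in the first two sentences of (a) exist. An endomorphism of $T(\lambda)$ that is nonzero on the line $T(\lambda)_\lambda$ is invertible. Each $T(\lambda)^k/T(\lambda)^{k-1}$ is a finite direct sum of copies of $\Delta_k$.*

*Proof.* Let $\lambda=\lambda_n$. Put $X_k=0$ for $k<n$ and $X_n=\Delta_n$. For $k>n$, let $W_k=\operatorname{Ext}^1(\Delta_k,X_{k-1})$, which is finite-dimensional. Form the universal extension
$$0\to X_{k-1}\to X_k\to\Delta_k\otimes W_k\to0,$$
whose class is the identity in $\operatorname{Ext}^1(\Delta_k\otimes W_k,X_{k-1})=\operatorname{End}_K(W_k)$. Its connecting map
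$$\partial:\operatorname{Hom}(\Delta_k,X_k/X_{k-1})\to\operatorname{Ext}^1(\Delta_k,X_{k-1})$$
is bijective. Set $T(\lambda)=\bigcup X_k$.

By Lemma 1(i) and induction, $W_k\ne0$ forces $\lambda_k<\lambda$. The module $X_k$ is generated by its weight spaces for $\lambda_1,\dots,\lambda_k$, and $T(\lambda)/X_k$ has none of these weights. So $T(\lambda)$ is restricted and $X_k=T(\lambda)^k$.

For $k\le n$, the module $T(\lambda)$ has no weight $>\lambda_k$, so $\operatorname{Ext}^1(\Delta_k,T(\lambda))=0$. For $k>n$, the functor $\operatorname{Ext}^1(\Delta_k,-)$ vanishes on $X_k$, because $\partial$ is onto and $\operatorname{Ext}^1(\Delta_k,\Delta_k)=0$. It vanishes on $T(\lambda)/X_k$ by Lemma 1(i). Hence $T(\lambda)$ is acyclic.

Let $f$ be an endomorphism that is nonzero on $T(\lambda)_\lambda$. It preserves every $X_k$ and is a nonzero scalar on $X_n$. Suppose it is bijective on $X_{k-1}$, where $k>n$. By naturality of $\partial$, it is bijective on $\operatorname{Hom}(\Delta_k,X_k/X_{k-1})$. It is therefore bijective on $X_k/X_{k-1}=\Delta_k\otimes W_k$, and so on $X_k$. Thus $f$ is invertible, and $\operatorname{End}T(\lambda)$ is local with residue field $K$. ∎

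A *tilting sum* is a module $S=\bigoplus_iT(\mu_i)$ in which each $T(\mu)$ occurs finitely often. For each $k$, only finitely many summands have a weight among $\lambda_1,\dots,\lambda_k$. So $S\in\mathcal E$ by Lemma 1(i), and $S^k/S^{k-1}$ is a finite direct sum of copies of $\Delta_k$. In particular $S$ is tilting. This applies to $S=T$.

**Lemma 3.** *For $M\in\mathcal E$ there is an exact sequence $0\to M'\to S\xrightarrow{\pi}M\to0$ with $M'\in\mathcal E$, where $S$ is the tilting sum*
$$S=\bigoplus_\lambda T(\lambda)\otimes\operatorname{Hom}(\Delta(\lambda),M).$$

*Proof.* By Lemma 1(ii) applied to $T(\lambda)/\Delta(\lambda)$, every map $\Delta(\lambda)\to M$ extends to $T(\lambda)$. Extending the members of a basis of each $\operatorname{Hom}(\Delta(\lambda),M)$ defines $\pi$.

By construction, $\operatorname{Hom}(X,\pi)$ is onto for $X=\Delta(\lambda)$. The functors $\operatorname{Hom}(-,S)$ and $\operatorname{Hom}(-,M)$ are exact on $\Delta$-filtered modules. So by the snake lemma $\operatorname{Hom}(X,\pi)$ is onto for every $X$ with a finite $\Delta$-filtration. Taking $X=P(\lambda)$ shows that $\pi$ is onto.

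Finally, $\operatorname{Ext}^1(\Delta(\lambda),M')=0$, because $\operatorname{Hom}(\Delta(\lambda),\pi)$ is onto and $S$ is acyclic. ∎

## 4. Proof of the theorem

The action of $r\in R$ on $f\in FM$ is $r\cdot f=f\circ r$. We write $\operatorname{Hom}_R$ for continuous homomorphisms.

### The layers of $FM$

For $M\in\mathcal E$ put
$$F_kM=\{f\in FM:f(T^k)=0\},\qquad G_k=F_kT\subseteq R.$$
Endomorphisms of $T$ preserve $T^k$. So $F_kM$ is a submodule, $G_k$ is a two-sided ideal, and $G_k\cdot FM\subseteq F_kM$. Lemma 1(ii) applied to $T/T^k$ gives
$$FM/F_kM=\operatorname{Hom}(T^k,M).$$
This space is finite-dimensional by Lemma 1(i). Since $T=\bigcup T^k$, we have $FM=\varprojlim FM/F_kM$.

Thus $R$ is pseudocompact and $F$ is a functor $\mathcal E\to R\text{-PC}$. It is exact by Lemma 1(ii). The topology is the one used in [MZ]: a basic neighbourhood of $0$ consists of the maps that vanish on a given finite set of weight spaces.

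Write $T^k/T^{k-1}=\Delta_k\otimes U_k$, with $U_k$ finite-dimensional. As $\operatorname{End}\Delta_k=K$, endomorphisms of $T$ act on this quotient through $U_k$. Hence, as $R$-modules,
$$F_{k-1}M/F_kM=\operatorname{Hom}(T^k/T^{k-1},M)=U_k^*\otimes\operatorname{Hom}(\Delta_k,M).$$
For $M=\nabla(\lambda_k)$, Lemma 1(iii) shows that only the $k$-th layer is nonzero, and that $\hat\Delta(\lambda_k)\cong U_k^*$. Therefore, for all $M\in\mathcal E$,
$$F_{k-1}M/F_kM\cong\hat\Delta(\lambda_k)\otimes\operatorname{Hom}(\Delta_k,M).\tag{2}$$

### Tilting sums become projective

Let $\varepsilon_\lambda\in R$ be the projection onto $T(\lambda)$. Then $R\varepsilon_\lambda=FT(\lambda)$ and $\varepsilon_\lambda FM=\operatorname{Hom}(T(\lambda),M)$. Also $\varepsilon_{\lambda_j}\in G_k$ exactly when $j>k$.

Let $S=\bigoplus_iT(\mu_i)$ be a tilting sum. We have $\operatorname{Hom}(T^k,S)=\prod_i\operatorname{Hom}(T^k,T(\mu_i))$, with almost all factors zero. Passing to the limit gives $FS=\prod_iR\varepsilon_{\mu_i}$, with the product topology.

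Let $V\in R\text{-PC}$. Each quotient of $V$ by an open submodule is killed by some $G_k$, hence by almost all $\varepsilon_{\mu_i}$. So every family $v_i\in\varepsilon_{\mu_i}V$ defines a continuous map $FS\to V$, $(r_i)\mapsto\sum r_iv_i$. Since the direct sum is dense in the product, these are all the continuous maps:
$$\operatorname{Hom}_R(FS,V)=\prod_i\varepsilon_{\mu_i}V.\tag{3}$$
The right side is exact in $V$, so $FS$ is projective. Taking $V=FN$ with $N\in\mathcal E$ shows that $F$ induces an isomorphism
$$\operatorname{Hom}(S,N)\cong\operatorname{Hom}_R(FS,FN).\tag{4}$$

### Proof of (c)

We prove (c) for all $M,N\in\mathcal E$, which suffices by Lemma 1(iii).

Iterating Lemma 3 gives a resolution $S_\bullet\to M$ by tilting sums, spliced from short exact sequences in $\mathcal E$. By Lemma 1(ii), the complex $\operatorname{Hom}(S_\bullet,N)$ computes $\operatorname{Ext}^*_{\mathcal C}(M,N)$.

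Since $F$ is exact on $\mathcal E$, the complex $FS_\bullet\to FM$ is a projective resolution. So $\operatorname{Hom}_R(FS_\bullet,FN)$ computes $\operatorname{Ext}^*_{R\text{-PC}}(FM,FN)$. The two complexes are isomorphic by (4). ∎

### Proof of (b)

We have $R=\prod_\lambda R\varepsilon_\lambda$. By (4) and Lemma 2, the factors are pairwise non-isomorphic and have local endomorphism rings with residue field $K$. So they are the projective covers of a complete irredundant list of simple modules $\hat M(\lambda)$. By Lemma 1(ii) and (iii),
$$[\hat\Delta(\lambda):\hat M(\mu)]=\dim\varepsilon_\mu F\nabla(\lambda)=\dim\operatorname{Hom}(T(\mu),\nabla(\lambda))=(T(\mu):\Delta(\lambda)).$$
This number is $1$ for $\mu=\lambda$, and $0$ unless $\mu\ge\lambda$.

The space $\operatorname{Hom}(\Delta(\mu),T(\lambda))$ is finite-dimensional, equals $K$ for $\mu=\lambda$, and vanishes unless $\mu\le\lambda$. So (2) gives the stated filtration of $FT(\lambda)$.

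It remains to check that $G_k\subset G_{k-1}$ is a heredity step. Put $\bar R=R/G_k$ and $J=G_{k-1}/G_k$. Let $\varepsilon\in J$ be the image of $\varepsilon_{\lambda_k}$. By what we have just proved,
$$\bar R\varepsilon=FT(\lambda_k)/F_kT(\lambda_k)\cong\hat\Delta(\lambda_k),\qquad\varepsilon\bar R\varepsilon=K\varepsilon\ne0.$$
Formula (2) for $M=T$ gives $J\cong(\bar R\varepsilon)^d$ for some $d$. So $J$ is generated by $\varepsilon J=\varepsilon\bar R$, which has dimension $d$. The multiplication map
$$\bar R\varepsilon\otimes_K\varepsilon\bar R\to J\tag{5}$$
is therefore onto, and it is bijective by dimension.

Hence $J$ is a finite direct sum of copies of $\bar R\varepsilon$ as a left module, and of $\varepsilon\bar R$ as a right module. On either side $\varepsilon$ kills $\bar R/J$. It also kills $\operatorname{rad}J$, because $\varepsilon(\operatorname{rad}\bar R)\varepsilon=0$. These are the conditions for a heredity step, on both sides.

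The order $\le^{\rm op}$ also works for right modules. Indeed, (5) filters $\varepsilon_\mu R$ by the modules $\varepsilon\bar R$, and both $\varepsilon_\mu\bar R\varepsilon$ and $\varepsilon\bar R\varepsilon_\mu=\operatorname{Hom}(\Delta_k,T(\mu))$ vanish unless $\mu\ge\lambda_k$. ∎

This completes the proof of the two main results of [MZ]. The two remaining assertions were not needed for them.

### End of the proof of (a)

Let $0\ne M\in\mathcal E$ satisfy $\operatorname{Ext}^1(M,N)=0$ for all $N\in\mathcal E$. By Lemma 1(ii), this holds for restricted tilting modules and their direct summands. The map $\pi$ of Lemma 3 then has a section $s$.

Let $\lambda$ be the first weight of $M$ in our list. Then $S_\lambda=\Delta(\lambda)_\lambda\otimes\operatorname{Hom}(\Delta(\lambda),M)$, so the surjection $S_\lambda\to M_\lambda$ is bijective by Lemma 1(i). Thus $S$ has a summand $T(\lambda)$, and $s\pi$ is the identity on $S_\lambda$. By Lemma 2, the composite
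$$T(\lambda)\xrightarrow{\pi}M\xrightarrow{s}S\to T(\lambda)$$
is invertible. So $M\cong T(\lambda)\oplus M_1$.

Repeat with $M_1$. Each step lowers the dimension of the first nonzero weight space. So any given weight space of the complement vanishes after finitely many steps, and $M$ is the direct sum of the summands split off. ∎

### Proof of (d)

By (2), $F$ maps $\mathcal E$ into the stated category. By the proof of (c), it is fully faithful on $\mathcal E$.

For $M,N\in\mathcal E$, every extension of $FM$ by $FN$ is the image of an extension of $M$ by $N$. Indeed, in the notation of Lemma 3, it is the pushout of $0\to FM'\to FS\to FM\to0$ along some map $Fg:FM'\to FN$. It is then the image of the pushout along $g$.

Let $V=V_0\supseteq V_1\supseteq\cdots$ be a filtration as in (d), with $V_k/V_{k+1}\cong\hat\Delta(\mu_k)$. Starting from $M_0=0$, the previous paragraph gives extensions
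$$0\to\nabla(\mu_k)\to M_{k+1}\to M_k\to0$$
and compatible isomorphisms $FM_k\cong V/V_k$.

For each $\lambda$, only finitely many $k$ have $\mu_k\ge\lambda$. So the system $(M_k)$ stabilises in each weight, and $M=\varprojlim M_k$ lies in $\mathcal C(\nabla)$. The map $FM\to\varprojlim FM_k\cong V$ is a continuous bijection, hence an isomorphism.

Finally, apply this to $V=FN$ with $N\in\mathcal E$. Full faithfulness gives $N\cong M\in\mathcal C(\nabla)$, so $\mathcal E=\mathcal C(\nabla)$. ∎

## Appendix. Heredity chains and highest weight categories

We prove the dictionary of [MZ, Theorems 2.12, 2.15 and 2.20], so that nothing above depends on that paper. Only the forward implication in the ascending case was used, in §2. The argument is the usual one (compare [CPS, Theorem 3.6]), run for both cases at once.

Here $K$ is algebraically closed, posets are interval-finite, and costandard objects are finite-dimensional. *Cogood* and *finitely cogenerated* mean that the opposite poset is good and finitely generated.

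**Proposition.** *A pseudocompact algebra $A$ is ascending (respectively descending) quasi-hereditary if and only if $A\text{-Dis}$ is a highest weight category for a good, finitely generated (respectively cogood, finitely cogenerated) poset.*

*Proof.* Let $e_\lambda A$, $\lambda\in\Gamma$, be the indecomposable projective right modules, with simple tops $M(\lambda)$. Then $A$ is a product of these modules, each occurring finitely often. After dualising, the highest weight axioms ask for finite-dimensional modules $D(\lambda)=\nabla(\lambda)^*$ with the following property.

> $(*)$ The module $e_\lambda A$ has a decreasing filtration by closed submodules with top factor $D(\lambda)\ne0$ and other factors $D(\mu)$, $\mu>\lambda$, each occurring finitely often. All composition factors $M(\mu)$ of $\operatorname{rad}D(\lambda)$ have $\mu<\lambda$.

In the descending case write $H_n=G_{-n}$ for $n\le0$. In both cases put $J_n=H_n/H_{n-1}$.

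*From a chain to $(*)$.* Say that $\lambda$ has *level* $n$ if $D(\lambda):=e_\lambda A/e_\lambda H_{n-1}$ is isomorphic to a nonzero direct factor of $J_n$. Each level is finite and nonempty. Since $\operatorname{Hom}_A(J_n,A/H_n)=0$, such a $\lambda$ has $e_\lambda\in H_n\setminus H_{n-1}$, so its level is unique. Every $\lambda$ has a level: there is a least $n$ with $M(\lambda)H_n\ne0$, and $M(\lambda)$ is then a quotient of $J_n$.

Declare $\lambda<\mu$ when $\lambda$ has the larger level. This poset is of the required kind.

Let $\lambda$ have level $n$. The filtration $e_\lambda A=e_\lambda H_n\supseteq e_\lambda H_{n-1}\supseteq\cdots$ has top factor $D(\lambda)$. Its factor $e_\lambda J_m$ is a finite-dimensional summand of $J_m$, so it is a finite direct sum of modules $D(\mu)$ of level $m$.

If $\mu$ has level $<n$, then $e_\mu\in H_{n-1}$ kills $D(\lambda)$. If $\mu$ has level $n$, then $e_\mu$ kills $\operatorname{rad}D(\lambda)$, because $\operatorname{Hom}_A(J_n,\operatorname{rad}J_n)=0$. This proves $(*)$.

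*From $(*)$ to a chain.* In the ascending case, remove the maximal elements of $\Gamma$ repeatedly, and call the successive sets removed levels $1,2,\dots$. In the descending case, remove minimal elements to get levels $0,-1,\dots$. The levels exhaust $\Gamma$, and larger elements have smaller levels. The first level is finite. Each later level consists of predecessors (respectively successors) of elements of the previous one, so it is finite too.

Let $H_n$ be the closed ideal generated by the $e_\mu$ of level $\le n$.

The kernel of $e_\mu A\to D(\mu)$ has only simple quotients $M(\kappa)$ with $\kappa>\mu$. So $\operatorname{Ext}^1(D(\mu),D(\nu))=0$ unless $\mu<\nu$.

Fix $\lambda$ and $n$. Only finitely many factors in the filtration of $e_\lambda A$ have level $\ge n$. By the Ext vanishing, finitely many swaps move them to the top, with levels weakly decreasing downwards. Those of level $n$ then form a direct sum.

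For $m\in\{n-1,n\}$, let $Y_m$ be the term made up of the factors of level $\le m$. Its simple quotients have level $\le m$, while the composition factors of $e_\lambda A/Y_m$ have level $>m$. Hence $Y_m=e_\lambda H_m$.

It follows that $J_n$ is a product of modules $D(\mu)=e_\mu A/e_\mu H_{n-1}$ of level $n$. These are projective over $A/H_{n-1}$. The corresponding $e_\mu$ kill $A/H_n$ and $\operatorname{rad}J_n$. So $H_{n-1}\subset H_n$ is a heredity step.

In the ascending case, the filtrations in $(*)$ are finite, so each $e_\lambda A$ is finite-dimensional. No simple module is killed by all the $H_n$, so no proper open right ideal contains them all.

In the descending case, $e_\lambda A/e_\lambda H_n$ is finite-dimensional, and it is zero for almost all $\lambda$. So $H_n$ is open. Each finite-dimensional discrete module is killed by some $H_n$, so the $H_n$ form a basis of neighbourhoods of $0$. ∎

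## References

[AST] H. H. Andersen, C. Stroppel, D. Tubbenhauer, *Cellular structures using $U_q$-tilting modules*, Pacific J. Math. 292 (2018), 21–59.

[B] J. Brundan, *Tilting modules for Lie superalgebras*, Comm. Algebra 32 (2004), 2251–2268.

[Br] A. Brumer, *Pseudocompact algebras, profinite groups and class formations*, J. Algebra 4 (1966), 442–470.

[BS] J. Brundan, C. Stroppel, *Semi-infinite highest weight categories*, Mem. Amer. Math. Soc. 293 (2024), no. 1459; arXiv:1808.08022.

[CPS] E. Cline, B. Parshall, L. Scott, *Finite-dimensional algebras and highest weight categories*, J. Reine Angew. Math. 391 (1988), 85–99.

[D] S. Donkin, *The $q$-Schur algebra*, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

[E] P. Eklof, *Homological algebra and set theory*, Trans. Amer. Math. Soc. 227 (1977), 207–225.

[FG] J. Flake, J. Gruber, *Monoidal Ringel duality and monoidal highest weight envelopes*, arXiv:2512.19558.

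[G] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962), 323–448.

[M] B. Mitchell, *Rings with several objects*, Adv. Math. 8 (1972), 1–161.

[MZ] F. Marko, A. N. Zubkov, *Pseudocompact algebras and highest weight categories*, Algebr. Represent. Theory 16 (2013), 689–728; arXiv:1104.3373.

[PS] L. Positselski, J. Šťovíček, *The tilting-cotilting correspondence*, arXiv:1710.02230.

[R] C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991), 209–223.

[S] W. Soergel, *Character formulas for tilting modules over Kac–Moody algebras*, Represent. Theory 2 (1998), 432–448.

[Z] C. Zhu, *Derived Ringel duality through finite subquotients of modular category $\mathcal O$*, arXiv:2611.04850.
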